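\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\Pinf}{\mathbb P_\infty}
\newcommand{\dprk}{\operatorname{dp-rk}}

\title[Strongly dependent ordered abelian groups]{Strongly dependent ordered
abelian groups: a direct proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

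\begin{document}

\begin{abstract}
We give a short proof of the classification of strongly dependent ordered
abelian groups. A single back-and-forth argument replaces the general theory of
Gurevich--Schmitt and Cluckers--Halupczok. It yields both the finiteness of the
dp-rank and the description of these groups by lexicographic sums.
\end{abstract}

\maketitle

\section{Introduction}
The first order theory of ordered abelian groups was worked out by Gurevich
\cite{Gu} and Schmitt \cite{Sch}, who went on to show that all such groups are
dependent \cite{GS}. Cluckers and Halupczok \cite{CH} later gave a new form of
the relative quantifier elimination on which this rests. With its help Jahnke,
Simon and Walsberg \cite{JSW} determined the dp-minimal groups, and Halevi and
Hasson \cite{HH} the strongly dependent ones. The purpose of this note is to give
an elementary proof of the theorem of Halevi and Hasson:

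\begin{introtheorem}\label{T:intro}
For an ordered abelian group $G$ the following conditions are equivalent.
\begin{enumerate}
\item $G$ is strongly dependent.
\item The dp-rank of $G$ is finite.
\item $G$ has finite spines, and $[G:pG]$ is infinite for only finitely many
primes $p$.
\item $G$ is elementarily equivalent to a lexicographic sum
$\bigoplus_{i\in I}G_i$ of non-zero archimedean groups such that
\begin{enumerate}
\item for each prime $p$, all but finitely many $G_i$ are $p$-divisible;
\item there are only finitely many primes $p$ for which some $[G_i:pG_i]$ is
infinite.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

The equivalence of (1)--(3) was found independently by Farr\'e \cite{Fa} and by
Dolich and Goodrick \cite{DG}. All three proofs start from relative quantifier
elimination for arbitrary ordered abelian groups, and specialize it to groups
with finite spines. In addition, \cite{DG} uses the theorem of \cite{GS} and the
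equality of burden and dp-rank in dependent theories, while \cite{HH} uses the
theory of $1$-based groups and, for (4), a criterion from Schmitt's thesis. None
of these results is used here. Beyond basic model theory, we quote only the
equivalence of two standard definitions of dp-rank.

The idea is to extend a partial isomorphism to a new element $c$ in two moves.
First we copy the congruences satisfied by $c$ modulo the groups $H+p^jG$, with
$H$ convex. These groups form a grid, and at each cell of the grid one only has
to choose a suitable coset. Then we put the copy of $c$ in the correct interval
without disturbing the congruences. The argument works between any two groups
with the same numerical invariants, so it gives (4) along with quantifier
elimination.

Section \ref{S:prelim} contains the algebra we need, and Section \ref{S:spines}
the back-and-forth argument. In Section \ref{S:rank} we compute the dp-rank and
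deduce Theorem \ref{T:intro}. We do not revisit the application to henselian
fields given in \cite{HH}.

What is offered here is the proof; the statements are known. Quantifier
elimination for groups with finite spines appears in \cite{HH,Fa,DG}, and for
groups with finitely many definable convex subgroups it is due to Weispfenning
\cite{We}. Our first move is in the spirit of the Kaplansky--Mackey proof of
Ulm's theorem \cite{Ka}, and the second is the regularity argument going back to
Robinson and Zakon \cite{RZ}. In Section \ref{S:rank}, the use of atomic formulas
and nested sets for the upper bound is close to \cite{Fa}, and the patterns for
the lower bound are those of \cite{CKS,DG,Fa,HH}.

\section{Preliminaries and notation}\label{S:prelim}
The letter $G$ denotes an ordered abelian group, $p$ a prime, and $H,K,L$ convex
subgroups. Indices and dimensions are taken in $\N\cup\{\infty\}$; we do not
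distinguish between infinite cardinals. We put
$\Pinf(G)=\{p:[G:pG]=\infty\}$.

\subsection{Ordered abelian groups}
Convex subgroups form a chain, and each $G/H$ is ordered, hence torsion-free.
Therefore
\begin{equation}\label{E:scale}
a\in H+nG\iff la\in H+lnG\qquad(l\ge1,\ n\ge0).
\end{equation}
The Chinese remainder theorem in $G/H$ gives
\begin{equation}\label{E:crt}
H+mnG=(H+mG)\cap(H+nG)\qquad(m,n\ge 1\text{ coprime}).
\end{equation}
For $H\subseteq K$ let
\[d_p(H,K)=\dim_{\mathbb F_p}(K+pG)/(H+pG).\]
This quantity is additive along chains. Since $(K+nG)/(H+nG)\cong K/(H+nK)$ and
$K/H$ is torsion-free,
\begin{equation}\label{E:index}
[K+p^jG:H+p^jG]=p^{\,j\,d_p(H,K)}\qquad(j\ge1).
\end{equation}

For $a\notin pG$, let $H_p(a)$ be the largest convex subgroup $H$ with
$a\notin H+pG$. For $a\in pG$ put $H_p(a)=0$. The \emph{$p$-spine} is
$\CS_p=\CS_p(G)=\{H_p(a):a\in G\}$, and $G$ has \emph{finite spines} if every
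$\CS_p$ is finite. As observed in \cite[Lemma 2.1]{CH}, the groups $H_p(a)$ are
uniformly definable. Indeed, the convex subgroup generated by $x$ has the same
image in $G/pG$ as the interval $[0,p|x|]$, so for $a\notin pG$ we have
$x\in H_p(a)$ if and only if this interval misses $a+pG$. In particular,
condition (3) of Theorem \ref{T:intro} depends only on the theory of $G$.

\begin{lemma}\label{L:spine}
Let $H\subseteq K$.
\begin{enumerate}
\item Let $n\ge1$. If there is no prime $p\mid n$ and $L\in\CS_p$ with
$H\subseteq L\subsetneq K$, then $K=H+nK$.
\item If $0\ne H\in\CS_p$ and $H\ne K$, then $d_p(H,K)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p\mid n$ and $a\in K$. If $a\notin H+pG$ then
$H\subseteq H_p(a)\subsetneq K$, which is excluded. So $a=h+pg$ with $h\in H$,
and $g\in K$ because $pg\in K$. Thus $K=H+pK$ for all $p\mid n$; now iterate.

(2) If $H=H_p(a)$, then $a$ lies in $K+pG$ but not in $H+pG$.
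\end{proof}

The next lemma describes one cell of the grid mentioned in the introduction.

\begin{lemma}\label{L:cell}
Let $H\subseteq K$ and $j\ge1$, and put
\[N=H+p^jG,\qquad M=(K+p^jG)\cap(H+p^{j-1}G).\]
Then $M=N+p^{j-1}K$ and $[M:N]=p^{d_p(H,K)}$.
\end{lemma}
\begin{proof}
Clearly $N+p^{j-1}K\subseteq M$. Conversely, let $x=k+p^jg=h+p^{j-1}g_1$ with
$k\in K$ and $h\in H$. Then $p^{j-1}(g_1-pg)=k-h\in K$, so $g_1-pg\in K$ and
\[x=h+p^jg+p^{j-1}(g_1-pg)\in N+p^{j-1}K.\]
Multiplication by $p^{j-1}$ therefore maps $K+pG$ onto $M/N$. Its kernel is
$H+pG$ by \eqref{E:scale}.
\end{proof}

\subsection{Examples}
Two standard constructions are needed for condition (4).

\begin{example}\label{X:arch}
Given $d_p\in\N\cup\{\infty\}$ for each $p$, let $A$ be the direct sum of
$\mathbb Q$ and of $d_p$ copies of the localization $\Z_{(p)}$ for each $p$
(countably many if $d_p=\infty$). Being countable and torsion-free, $A$ embeds in
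$\mathbb R$. This makes it a densely ordered archimedean group with
$\dim A/pA=d_p$ for all $p$.
\end{example}

\begin{example}\label{X:lex}
Let $I$ be a linear order and let $G_i$, $i\in I$, be non-zero archimedean
groups. Their \emph{lexicographic sum} is $G=\bigoplus_{i\in I}G_i$, where an
element has the sign of its first non-zero coordinate. The subgroup
$G_{>i}=\bigoplus_{j>i}G_j$ is convex, and $G_i$ is the smallest non-zero convex
subgroup of $G/G_{>i}$. If $i$ is the first index with $a_i\notin pG_i$, then $a$
lies in $G_i+G_{>i}+pG$ but not in $G_{>i}+pG$, so $H_p(a)=G_{>i}$. Hence
\[\CS_p(G)=\{0\}\cup\{G_{>i}:pG_i\ne G_i\}.\]
\end{example}

\subsection{Strong dependence and dp-rank}
The following equivalence is standard.

\begin{fact}[{\cite[Section 4.2]{Si}}]\label{F:ict}
For a complete theory $T$ and a cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item In some model there are an element $c$ and $\kappa$ mutually indiscernible
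sequences, indexed by $\omega$, none of which is indiscernible over $c$.
\item There is an \emph{ict-pattern of depth $\kappa$}: formulas
$\varphi_\alpha(x,b_{\alpha,s})$, for $\alpha<\kappa$ and $s<\omega$, with $x$ a
single variable, such that for every $\eta:\kappa\to\omega$ it is consistent that
$\varphi_\alpha(x,b_{\alpha,s})$ holds exactly when $s=\eta(\alpha)$.
\end{enumerate}
\end{fact}

The \emph{dp-rank} of $T$ is the supremum of such $\kappa$, and $T$ is
\emph{strongly dependent} if these conditions fail for $\kappa=\aleph_0$. By (2),
passing to a reduct does not increase the dp-rank.

\section{Groups with finite spines}\label{S:spines}
It is convenient to name the relevant convex subgroups in advance.

\begin{definition}
A \emph{marked group} is a non-zero group $G$ with finite spines, together with a
strictly increasing chain $(H_i)_{i\in I}$ of convex subgroups that includes $0$,
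$G$ and all members of all $\CS_p$. Call $i$ \emph{discrete} if $G/H_i$ has a
least positive element, and in that case fix a representative $1_i\in G$ of it.
The language $\CL$ consists of $+,-,0,<$, the constants $1_i$, and a predicate
for each subgroup $H_i+nG$, where $i\in I$ and $n\ge0$.

Two marked groups $G,G'$ with the same index set $I$ are \emph{similar} if they
have the same discrete indices and $d_p(H_i,H_j)=d_p(H'_i,H'_j)$ for all $p$ and
all $i<j$.
\end{definition}

That $\CS_p$ is a given finite part of the chain is a first order statement. So
every model of the $\CL$-theory of a marked group is a marked group similar to
it. The goal of this section is:

\begin{proposition}\label{P:qe}
Similar marked groups have the same $\CL$-theory, and this theory eliminates
quantifiers.
\end{proposition}

For the next two lemmas, fix similar marked groups $G$ and $G'$, an isomorphism
$a\mapsto a'$ from an $\CL$-substructure $A$ of $G$ onto one of $G'$, and an
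element $c\in G$. Fix also finite sets $B\subseteq A$ and $J\subseteq I$, and an
integer $n\ge1$. If $N$ is given as $H_i+mG$, or as an intersection of such
groups, $N'$ denotes the subgroup of $G'$ given by the same expression. We say
that $z\in G'$ \emph{matches $c$ modulo $N$} if
\[c-b\in N\iff z-b'\in N'\qquad\text{for all }b\in B.\]

\begin{lemma}\label{L:cong}
Some $z\in G'$ matches $c$ modulo $H_i+mG$ for all $i\in J$ and all $m\mid n$.
\end{lemma}
\begin{proof}
By \eqref{E:crt} and the Chinese remainder theorem in $G'$, we may assume that
$n=p^e$. Add $0$ and $G$ to the groups indexed by $J$, and renumber these as
$0=H_0\subsetneq\dots\subsetneq H_r=G$. Put $N_{i,j}=H_i+p^jG$. Every $z$ matches
$c$ modulo $N_{r,j}$ and $N_{i,0}$, as these groups equal $G$. We start with any
$z$ and treat the remaining pairs $(i,j)$ one at a time: for $j=1,\dots,e$ in
turn, we take $i=r-1,\dots,0$.

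At step $(i,j)$ we add to $z$ an element of $p^{j-1}H'_{i+1}$. This preserves all
earlier matches, since an earlier pair $(k,l)$ has $l<j$ or $k>i$, and in both
cases $p^{j-1}H'_{i+1}\subseteq N'_{k,l}$.

Let $N=N_{i,j}$ and $M=N_{i+1,j}\cap N_{i,j-1}$. The element $z$ already matches
$c$ modulo $M$. By Lemma \ref{L:cell}, $[M:N]=[M':N']$, and the permitted
additions can move $z$ into any $N'$-coset contained in $z+M'$. Only the elements
of $B_0=B\cap(c+M)$ matter for the choice of this coset. Their images lie in
$z+M'$, and two of them are congruent modulo $N$ exactly when their images are
congruent modulo $N'$.

If $c\in b+N$ for some $b\in B_0$, move $z$ into $b'+N'$. Otherwise the finite
set $B_0$ meets fewer than $[M:N]$ cosets of $N$. Its image then meets fewer than
$[M':N']$ cosets of $N'$, and we move $z$ into a coset that it misses. In both
cases $z$ now matches $c$ modulo $N$.
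\end{proof}

We now bring in the order.

\begin{lemma}\label{L:order}
In Lemma \ref{L:cong} one can also arrange that $z$ matches $c$ modulo $H_i$ for
all $i\in J$, and that $z-b'$ has the same sign as $c-b$ for all $b\in B$.
\end{lemma}
\begin{proof}
If $c\in A$, take $z=c'$. Suppose that $c\notin A$. Enlarge $J$ to contain both
ends of $I$ and the indices of the members of $\CS_p(G')$, for all $p\mid n$.
Among the groups indexed by $J$ there are consecutive ones $H\subsetneq K$ with
\[c\in A+K,\qquad c\notin A+H.\]
After translating $c$ and $B$ by an element of $A$, we may assume that $c\in K$.
Add $0$ to $B$, and let $z_0$ be given by Lemma \ref{L:cong}. Since
$c\in K+nG$, we have $z_0\in K'+nG'$, so we may take $z_0\in K'$.

Let $C$ be the convex set of those $z\in K'$ such that, for all $b\in B\cap K$,
the difference $z-b'$ lies outside $H'$ and has the sign of $c-b$. Every $z\in C$
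satisfies the two new requirements. Indeed, for $b\in B\cap K$ we have
$c-b\in K\setminus H$ and $z-b'\in K'\setminus H'$, and $H,K$ are consecutive.
For $b\notin K$, the element $c-b$ has the same sign as $-b$ and lies in the same
convex subgroups, and likewise for $z-b'$ and $-b'$. So it remains to show that
$C$ meets $z_0+nG'$.

\begin{claim}
$C/H'$ is infinite.
\end{claim}
\begin{proof}[Proof of the claim]
This set is an open interval of the non-zero group $K'/H'$, and is certainly
infinite if it lacks an endpoint. Otherwise its endpoints are the classes of $u'$
and $v'$, where $u<c<v$ are the neighbours of $c$ in $B\cap K$. These classes are
distinct, since $c\notin u+H$. Write $H=H_i$. If the interval is finite, then $i$
is discrete and $v'-u'-k1'_i\in H'$ for some $k\in\Z$. But then
$v-u-k1_i\in H$, and $u<c<v$ gives $c\in u+\Z1_i+H\subseteq A+H$, a
contradiction.
\end{proof}

Choose $w_0<\dots<w_n$ in $C$, distinct modulo $H'$, and let $\varepsilon$ be the
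least of the gaps $w_{s+1}-w_s$. Then $[w_0,w_0+n\varepsilon]\subseteq C$. The
convex subgroup $L$ generated by $\varepsilon$ satisfies
$H'\subsetneq L\subseteq K'$, so $K'=L+nK'$ by Lemma \ref{L:spine}(1) and the
choice of $J$. Hence $z_0-w_0$ is congruent modulo $nG'$ to some $l\in L$.
Subtracting a multiple of $n\varepsilon$, we may assume that
$0\le l<n\varepsilon$. Then $w_0+l\in C\cap(z_0+nG')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:qe}]
Let $G$ and $G'$ be similar and $\omega$-saturated. Both assertions follow once
we show that the isomorphisms between their finitely generated substructures form
a non-empty back-and-forth system.

The substructures generated by the constants are isomorphic. To see this, note
that $1_i\in H_l$ for $i<l$, and that $1_i$ generates a convex copy of $\Z$ in
$G/H_i$. So a finite sum $\sum k_i1_i$ has the sign of its non-zero coefficient
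of largest index. Moreover, it lies in $H_l+nG$ if and only if $k_i\in n\Z$ for
all $i\ge l$: if $i\ge l$ is largest with $k_i\notin n\Z$, the sum is congruent
to $k_i1_i\not\equiv0$ modulo $H_i+nG$. The same holds in $G'$.

Now let $a\mapsto a'$ be an isomorphism defined on a finitely generated $A$, and
let $c\in G$. By symmetry and saturation, it suffices to find an element of $G'$
that behaves like $c$ with respect to finitely many atomic formulas over $A$.
Each formula involving the variable $x$ states that some $kx-a$, with $k\ge1$ and
$a\in A$, is positive, is negative, or lies in a group $H_i+mG$ with $m\ge0$. By
\eqref{E:scale} we may assume that $k$ is the same in all of them. Apply Lemma
\ref{L:order} to $kc$. For $B$ take $0$ and the elements $a$ that occur, for $J$
the index of the zero group and the indices $i$ that occur, and for $n$ the
product of $k$ and the non-zero $m$ that occur. The resulting $z$ matches $kc$
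modulo $kG$, so $z\in kG'$, and $z/k$ is the required element.
\end{proof}

\begin{notation}
Let $G\ne0$ have finite spines, and put $\CS=\bigcup_p\CS_p$. We mark $G$ by the
chain $\CS\cup\{G\}$. For $L\in\CS_p$ let $d_p(L)=d_p(L,L^+)$, where $L^+$ is the
successor of $L$ in $\CS_p\cup\{G\}$. For $L\in\CS\setminus\CS_p$ let $d_p(L)=0$.
\end{notation}

For all convex subgroups $H\subseteq K$ we then have
\begin{equation}\label{E:sum}
d_p(H,K)=\sum_{L\in\CS,\ H\subseteq L\subsetneq K}d_p(L).
\end{equation}
Indeed, by Lemma \ref{L:spine}(1) neither side changes when $H$ and $K$ are
replaced by the least members of $\CS_p\cup\{G\}$ containing them, and then the
formula is additivity.

\begin{corollary}\label{C:lex}
A group $G$ with finite spines is elementarily equivalent to a lexicographic sum
of non-zero archimedean groups in which, for each $p$, all but finitely many
summands are $p$-divisible.
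\end{corollary}
\begin{proof}
The zero group is the empty sum, so let $G\ne0$. For each $L\in\CS$ we choose an
archimedean group $A_L$ with $\dim A_L/pA_L=d_p(L)$ for all $p$. If $G/L$ is not
discrete, we take the dense group of Example \ref{X:arch}. If it is discrete, we
take $A_L=\Z$. This is legitimate, because there is then a convex $K\supseteq L$
with $K/L\cong\Z$, and \eqref{E:sum} gives $d_p(L)=d_p(L,K)=1$ for all $p$. In
either case $A_L$ is $p$-divisible unless $L$ lies in the finite set $\CS_p$.

Let $G'=\bigoplus_{L\in\CS}A_L$, with $\CS$ ordered by reverse inclusion, and put
$K'=\bigoplus_{L\subsetneq K}A_L$ for $K\in\CS\cup\{G\}$. By Example \ref{X:lex},
these subgroups make $G'$ a marked group, and $G'/L'$ is discrete exactly when
$A_L=\Z$, that is, when $G/L$ is discrete. Finally, $d_p(H',K')$ is the
right-hand side of \eqref{E:sum}. So $G'$ is similar to $G$, and Proposition
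\ref{P:qe} applies.
\end{proof}

\section{Computing the dp-rank}\label{S:rank}
For $G\ne0$ with finite spines, let $k_p$ be the number of $L\in\CS_p$ with
$d_p(L)=\infty$. It is finite, and by \eqref{E:sum} it is zero unless
$p\in\Pinf(G)$. We begin with the upper bound.

\begin{proposition}\label{P:upper}
If $G\ne0$ has finite spines and $\Pinf(G)$ is finite, then
$\dprk(G)\le1+\sum_pk_p$.
\end{proposition}
\begin{proof}
It suffices to bound the dp-rank in the language $\CL$. Passing to an elementary
extension does not change the $k_p$, so suppose that $I_1,\dots,I_m$ are mutually
indiscernible sequences in $G$, none of them indiscernible over $c\in G$.

By Proposition \ref{P:qe}, for each $\alpha$ there are increasing tuples
$u_\alpha,v_\alpha$ from $I_\alpha$ and an atomic formula $\varphi_\alpha(x,y)$
such that $\varphi_\alpha(c,u_\alpha)$ and $\varphi_\alpha(c,v_\alpha)$ have
different truth values. The coefficient of $x$ is non-zero, as $I_\alpha$ is
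indiscernible. Using \eqref{E:scale}, make all these coefficients equal to the
same $k\ge1$; replacing $c$ by $kc$, assume that $k=1$.

Write $z>H$ for ``$z>0$ and $z\notin H$'', and $z\ge H$ for ``$z>0$ or
$z\in H$''. By \eqref{E:crt}, each $\varphi_\alpha$ is a boolean combination of
formulas of the following two kinds, with $t$ a term and $H\in\CS\cup\{G\}$:
\[
\text{(i)}\quad x-t(y)>H\ \text{ or }\ x-t(y)\ge H;\qquad
\text{(ii)}\quad x-t(y)\in H+p^jG,\quad j\ge1.
\]
One of these constituents must change its truth value. Let $X_\alpha(y)$ be the
set it defines. Interchanging $u_\alpha$ and $v_\alpha$ if necessary, we have
\[c\in X_\alpha(u_\alpha)\setminus X_\alpha(v_\alpha).\]

At most one $\alpha$ is of kind (i). For sets of this kind are final segments, so
two such indices would give $X_\beta(u_\beta)\subseteq X_\alpha(u_\alpha)$ with
$\alpha\ne\beta$. Mutual indiscernibility would then give
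$c\in X_\beta(u_\beta)\subseteq X_\alpha(v_\alpha)$, which is false.

Let $\alpha$ be of kind (ii), so that the sets $X_\alpha(y)$ are cosets of a
group $N_\alpha=H_\alpha+p_\alpha^{j_\alpha}G$. A tuple $w$ from $I_\alpha$ lying
after both $u_\alpha$ and $v_\alpha$ gives a coset different from one of
$X_\alpha(u_\alpha)$, $X_\alpha(v_\alpha)$. By indiscernibility, successive
blocks $w_0,w_1,\dots$ of $I_\alpha$ therefore give pairwise distinct cosets
$X_\alpha(w_s)$. For $\beta\ne\alpha$, all of them meet $X_\beta(u_\beta)$,
because $X_\alpha(u_\alpha)$ does. Hence
\begin{equation}\label{E:infinite}
[G:N_\alpha]=\infty,\qquad [N_\beta:N_\alpha\cap N_\beta]=\infty
\quad\text{for $\beta\ne\alpha$ of kind (ii).}
\end{equation}
Put $p=p_\alpha$. By \eqref{E:index} we have $d_p(H_\alpha,G)=\infty$. So by
\eqref{E:sum} there is a least $L_\alpha\in\CS_p$ with
$H_\alpha\subseteq L_\alpha$ and $d_p(L_\alpha)=\infty$, and
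$d_p(H_\alpha,L_\alpha)$ is finite.

The map $\alpha\mapsto(p_\alpha,L_\alpha)$ is injective. Indeed, if distinct
$\alpha,\beta$ had the same image $(p,L)$, say with $j_\alpha\le j_\beta$, then
$N_\beta$ would lie in $L+p^{j_\alpha}G$. In this group $N_\alpha$ has finite
index by \eqref{E:index}, contrary to \eqref{E:infinite}. Thus at most
$\sum_pk_p$ indices are of kind (ii).
\end{proof}

All the lower bounds come from one construction.

\begin{lemma}\label{L:pattern}
Suppose that for each $p$ we are given $m_p\le\omega$ and definable convex
subgroups $H_{p,0}\subseteq H_{p,1}\subseteq\cdots$ of $G$ with
$d_p(H_{p,j},H_{p,j+1})=\infty$ for all $j<m_p$. Then $G$ has an ict-pattern of
depth $\sum_pm_p$.
\end{lemma}
\begin{proof}
For $j<m_p$ choose $a_{p,j,s}\in H_{p,j+1}$, $s<\omega$, pairwise incongruent
modulo $H_{p,j}+pG$. Let row $(p,j)$ consist of the formulas
\[x-p^ja_{p,j,s}\in H_{p,j}+p^{j+1}G\qquad(s<\omega).\]
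By \eqref{E:scale} they are pairwise inconsistent. So it suffices to satisfy one
chosen formula, with index $s(p,j)$, from each of finitely many rows. The element
$c_p=\sum_jp^ja_{p,j,s(p,j)}$, summed over the chosen rows with prime $p$,
satisfies the formulas chosen from these rows: the terms before the $j$th lie in
$H_{p,j}$, and those after it lie in $p^{j+1}G$. By the Chinese remainder
theorem, a single element is congruent to each $c_p$ modulo a sufficiently high
power of $p$.
\end{proof}

\begin{proposition}\label{P:strong}
If $G$ is strongly dependent, then it has finite spines and $\Pinf(G)$ is finite.
\end{proposition}
\begin{proof}
If $\Pinf(G)$ is infinite, apply Lemma \ref{L:pattern} to the chains
$0\subseteq G$, one for each $p\in\Pinf(G)$. Now suppose that some $\CS_p$ is
infinite. By Lemma \ref{L:spine}(2) and additivity, for every $m$ there are
$H_0\subsetneq\dots\subsetneq H_m$ in $\CS_p$ with $d_p(H_j,H_{j+1})\ge m$ for
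all $j<m$. The members of $\CS_p$ are uniformly definable, so by compactness some
elementary extension has definable convex subgroups
$H_0\subsetneq H_1\subsetneq\cdots$ with every $d_p(H_j,H_{j+1})$ infinite. In
both cases Lemma \ref{L:pattern} gives an ict-pattern of depth $\aleph_0$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{T:intro}]
All four conditions hold for the zero group, so let $G\ne0$.

$(2)\Rightarrow(1)$ is immediate from the definitions, $(1)\Rightarrow(3)$ is
Proposition \ref{P:strong}, and $(3)\Rightarrow(2)$ is Proposition \ref{P:upper}.

$(3)\Leftrightarrow(4)$ A lexicographic sum $G'=\bigoplus_iG_i$ satisfying (a)
has finite spines, by Example \ref{X:lex}. Also $G'/pG'=\bigoplus_iG_i/pG_i$ has
only finitely many non-zero summands, so it is infinite exactly when one of them
is. For such a sum, therefore, (3) is equivalent to (b). Since (3) depends only
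on the theory, this proves $(4)\Rightarrow(3)$ and, together with Corollary
\ref{C:lex}, $(3)\Rightarrow(4)$.
\end{proof}

The exact value of the rank, found in \cite{HH,Fa}, comes at little extra cost.

\begin{corollary}
If $G\ne0$ is strongly dependent, then $\dprk(G)=1+\sum_pk_p$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{L:pattern} with $m_p=k_p$ to the groups $L\in\CS_p$ with
$d_p(L)=\infty$, followed by $G$. This gives $\sum_pk_p$ rows, in which every
path is realized by some $c\in G$. Let $n\ge2$ be a common multiple of the
moduli, and let $g$ be an element of an elementary extension with $g>G$. The
intervals $|x-sng|<g$, $s<\omega$, are pairwise disjoint, and the $s$th contains
$c+sng$, which realizes the same path as $c$. They form one more row, so the
bound of Proposition \ref{P:upper} is attained.
\end{proof}

\end{document}
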